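\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stochastic and deterministic maximal regularity]{On stochastic and deterministic maximal regularity of Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that stochastic maximal regularity does not imply deterministic maximal regularity. The counterexample is a Fourier multiplier $A$ on the circle, with a positive symbol, which agrees with $1-\Delta$ outside an arbitrarily sparse set of frequencies. It is sectorial of angle $0$ on $L^q$ for all $1<q<\infty$ and has stochastic maximal $L^p$-regularity on $L^q$ for all $2<p<\infty$ and $2\leq q<\infty$, but it has maximal regularity on $L^q$ only for $q=2$. Its domain lies between $H^{2+\varepsilon,q}$ and $H^{2,q}$ for every $\varepsilon>0$. We also show that the two properties are equivalent for translation invariant generators whose domain is exactly $H^{2,q}$.
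\end{abstract}

\maketitle

\section{Introduction}

The $L^p$-theory of parabolic stochastic equations rests on two linear estimates, one for the drift and one for the noise. They are called maximal regularity and stochastic maximal regularity. We refer to \cite{HNVW3} for the first, to \cite{AV,LNVW,NVW} for the second, and to \cite{AVs} for their use in nonlinear problems. This paper deals with the question whether the second estimate implies the first.

Let $1<p,q<\infty$ and let $-A$ generate an exponentially stable analytic semigroup on a complex $L^q$-space. The operator $A$ has \emph{maximal regularity} if there is a constant $K$ such that the solution of $u'+Au=f$, $u(0)=0$, satisfies
\begin{equation}\label{MR}
\int_0^\infty\norm{Au(t)}_q^p\,dt\leq K\int_0^\infty\norm{f(t)}_q^p\,dt
\end{equation}
for all $f\in L^p(\R_+;L^q)$. This property does not depend on $p$, and it is unchanged if $\R_+$ is replaced by a bounded interval \cite{D}. By a theorem of Weis \cite{W}, it holds if and only if $A$ is $R$-sectorial of angle $<\frac{\pi}{2}$. Kalton and Lancien \cite{KL} proved that it can fail whenever $q\neq2$.

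Now let $p,q\geq 2$ and let $W$ be a Brownian motion. The operator $A$ has \emph{stochastic maximal $L^p$-regularity} if there is a constant $K$ such that the mild solution of $dU+AU\,dt=G\,dW$, $U(0)=0$, satisfies
\begin{equation}\label{SMR}
\E\int_0^\infty\norm{A^{1/2}U(t)}_q^p\,dt\leq K\,\E\int_0^\infty\norm{G(t)}_q^p\,dt
\end{equation}
for all progressively measurable $G\in L^p(\Omega\times\R_+;L^q)$. Cylindrical noise leads to the same notion \cite[Thm.~3.9]{AV}. Van Neerven, Veraar and Weis \cite{NVW} proved (\ref{SMR}) for $p>2$ when $A$ has a bounded $H^\infty$ functional calculus of angle $<\frac{\pi}{2}$, a hypothesis which also gives (\ref{MR}). In the other direction, Agresti and Veraar \cite{AV} showed that stochastic maximal regularity of an arbitrary $C_0$-semigroup forces analyticity and a square function estimate. The search for a stochastic counterpart of Weis's theorem is discussed in \cite[Problem~2]{AVs} and \cite[Section~2.2]{LNVW}; see also the recent preprints \cite{P1,P2}.

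It is known that (\ref{MR}) does not imply (\ref{SMR}), because the square function estimate can fail for analytic semigroups on Hilbert space \cite{LM1}. When $q=2$, (\ref{SMR}) implies (\ref{MR}), since analyticity suffices there. To the best of our knowledge, it has remained open whether (\ref{SMR}) implies (\ref{MR}) when $q>2$, that is, whether $R$-sectoriality is necessary for stochastic maximal regularity. Our main result is that it is not, for any $q>2$. Hence the deterministic estimate, which is part of the hypotheses of the nonlinear theory, cannot be deduced from the stochastic one.

A single operator serves for all exponents. It is a Fourier multiplier on the circle, obtained by raising the symbol of $1-\Delta$ by an arbitrarily slowly growing factor on an arbitrarily sparse set (see Theorem \ref{main}). In particular it generates a translation invariant analytic semigroup without maximal regularity. The construction is given in Section 3, after some background and a property of Riemann sums in Section 2.

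Like the examples in \cite{ALM,F}, ours is built from a Schauder decomposition whose partial sum projections are not $R$-bounded. The closest earlier construction is that of Kalton, Lorist and Weis \cite[Section~6.3]{KLW}, who used Schauder multipliers to separate almost $R$-sectoriality from $R$-sectoriality. Our decomposition consists of characters, listed in an arithmetic order. Their orthogonality is what yields (\ref{SMR}).

In Section 4 we show that some departure from the domain of the Laplacian is unavoidable for Fourier multipliers. If $A$ commutes with translations and $D(A)=H^{2,q}$, then for $p>2$ the properties (\ref{MR}) and (\ref{SMR}) are equivalent to each other and to a bounded $H^\infty$ functional calculus of angle $<\frac{\pi}{2}$ (see Theorem \ref{elliptic}).

\section{Sectorial operators and Riemann sums}

From now on $L^q=L^q(\T)$, where $\T=\R/\Z$ and $1<q<\infty$. We set $e_n(x)=e^{2\pi inx}$. The symbols $\lesssim$ and $\approx$ denote inequalities up to constants which do not depend on the functions involved.

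A set $\mathcal T$ of bounded operators on $L^q$ is \emph{$R$-bounded} if there is a constant $K$ such that
\begin{equation}\label{Rb}
\Bigl\Vert\Bigl(\sum_j|T_jf_j|^2\Bigr)^{1/2}\Bigr\Vert_q\leq K\Bigl\Vert\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\Vert_q
\end{equation}
for all finite families $T_j\in\mathcal T$ and $f_j\in L^q$. By Khintchine's inequality this agrees with the usual definition. We call the least $K$ the $R$-bound of $\mathcal T$. It is subadditive and submultiplicative, and it is unchanged by passing to the strongly closed absolutely convex hull.

A single bounded operator is $R$-bounded. More generally, if $H$ is a Hilbert space and $J\colon L^q\to L^q(\T;H)$ is bounded, then Khintchine's inequality gives the Marcinkiewicz--Zygmund estimate
\begin{equation}\label{MZ}
\Bigl\Vert\Bigl(\sum_j\norm{Jf_j(\cdot)}_H^2\Bigr)^{1/2}\Bigr\Vert_q\lesssim\norm{J}\,\Bigl\Vert\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\Vert_q .
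\end{equation}

For $0<\theta<\pi$, put $\Sigma_\theta=\{z\neq0:|\arg z|<\theta\}$, and write $R(z,A)=(z-A)^{-1}$. A closed densely defined operator $A$ is \emph{sectorial} (resp.\ \emph{$R$-sectorial}) if, for some $\theta$, its spectrum lies in $\overline{\Sigma_\theta}$ and the set $\{zR(z,A):z\notin\overline{\Sigma_\theta}\}$ is bounded (resp.\ $R$-bounded). The corresponding angle is the infimum of these $\theta$. We refer to \cite{HNVW2} for these notions and for the $H^\infty$ functional calculus.

Let $A$ be invertible and sectorial of angle $<\frac{\pi}{2}$ on $L^q$. We use the following three results.

\smallskip
(A) The operator $A$ has maximal regularity if and only if it is $R$-sectorial of angle $<\frac{\pi}{2}$ \cite{W}.

\smallskip
(B) Let $2\leq p,q<\infty$. By the It\^o isomorphism, (\ref{SMR}) is equivalent to the deterministic inequality
\begin{equation}\label{det}
\int_0^\infty\Bigl\Vert\Bigl(\int_0^t\bigl|A^{1/2}e^{-(t-s)A}G(s)\bigr|^2ds\Bigr)^{1/2}\Bigr\Vert_q^p\,dt\lesssim\int_0^\infty\norm{G(s)}_q^p\,ds,
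\end{equation}
see \cite[Prop.~3.7]{AV}. For Fourier multipliers it suffices, by density, to consider compactly supported step functions $G$ whose values are trigonometric polynomials.

\smallskip
(C) If $2<p<\infty$, $2\leq q<\infty$ and $A$ has a bounded $H^\infty(\Sigma_\theta)$ functional calculus for some $\theta<\frac{\pi}{2}$, then (\ref{SMR}) holds \cite[Thm.~1.1]{NVW}.

\smallskip
The Fourier multiplier with symbol $a\colon\Z\to\C$ is always taken with its maximal domain in $L^q$. It is then closed and densely defined. By the Marcinkiewicz theorem \cite{EG}, it is bounded if $a$ is bounded and has uniformly bounded variation on the dyadic intervals $\pm[2^r,2^{r+1})$. Its norm is controlled by these two bounds. We write
\[
B=1-\Delta,\qquad b(n)=1+4\pi^2n^2,\qquad H^{s,q}=D(B^{s/2}),
\]
so that $b$ is the symbol of $B$. The Marcinkiewicz theorem shows that $B$ is invertible and sectorial of angle $0$, with a bounded $H^\infty(\Sigma_\theta)$ functional calculus for every $\theta>0$. Thus (C) applies to $B$.

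\begin{Lem}\label{small}
The Fourier multipliers whose symbols $c$ satisfy $\sum_n|c(n)|\leq1$ form an $R$-bounded set on $L^q$.
\end{Lem}

\begin{proof}
Such a multiplier $T$ satisfies $|Tf|\leq\norm{f}_1$ everywhere. By Minkowski's inequality,
\[
\Bigl(\sum_j\norm{f_j}_1^2\Bigr)^{1/2}\leq\Bigl\Vert\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\Vert_1\leq\Bigl\Vert\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\Vert_q .
\]
So (\ref{Rb}) holds with $K=1$.
\end{proof}

For an integer $m\geq1$, consider the Riemann sum operator
\[
E_mf(x)=\frac1m\sum_{l=0}^{m-1}f\Bigl(x+\frac lm\Bigr).
\]
It is a contraction on $L^q$, and it is the Fourier multiplier with symbol $\one_{m\Z}$. The next statement combines two known ideas. The use of distinct primes to produce bad behaviour of Riemann sums goes back to Rudin \cite{Ru}. Testing on the indicator function of a product set is the idea of Lamberton's counterexample for discrete Riesz transforms, reported in \cite{LP}.

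\begin{Prop}\label{Riemann}
If $q\neq2$, the set $\{E_m: m\text{ prime}\}$ is not $R$-bounded on $L^q$.
\end{Prop}

\begin{proof}
The $E_m$ are self-adjoint on $L^2$, so by duality we may assume that $q<2$. Let $\ell_1,\ldots,\ell_N$ be distinct primes with product $M$. Functions on $\T$ which are constant on the intervals $[\frac iM,\frac{i+1}{M})$ can be regarded as functions on
\[
\Z/M\Z\simeq\prod_{j=1}^N\Z/\ell_j\Z ,
\]
equipped with the uniform probability. In this picture $E_{\ell_j}$ is the average over the $j$-th coordinate.

Choose $U_j\subset\Z/\ell_j\Z$ with $\lfloor\ell_j/2\rfloor$ elements. Its probability $\alpha_j$ lies in $[\frac13,\frac12]$. Let $f$ be the indicator function of $\prod_jU_j$ and put $\alpha=\prod_j\alpha_j=\norm{f}_q^q$. The sets
\[
C_j=\{x: x_j\notin U_j\text{ and }x_i\in U_i\text{ for all }i\neq j\}
\]
are pairwise disjoint. The set $C_j$ has probability $\alpha(1-\alpha_j)/\alpha_j\geq\alpha$, and on it $E_{\ell_j}f=\alpha_j\geq\frac13$. Therefore
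\[
\Bigl\Vert\Bigl(\sum_{j=1}^N|E_{\ell_j}f|^2\Bigr)^{1/2}\Bigr\Vert_q\geq\frac{(N\alpha)^{1/q}}{3},
\qquad
\Bigl\Vert\Bigl(\sum_{j=1}^N|f|^2\Bigr)^{1/2}\Bigr\Vert_q=N^{1/2}\alpha^{1/q}.
\]
Any constant in (\ref{Rb}) is thus at least $\frac13N^{1/q-1/2}$, and $N$ is arbitrary.
\end{proof}

\section{Main result}

We begin with the set of frequencies on which the Laplacian will be modified, and with an ordering of that set. Throughout this section $w\colon[0,\infty)\to[1,\infty)$ is a given nondecreasing unbounded function.

Let $(m_k)_{k\geq1}$ be a sequence of primes in which every prime occurs infinitely often. Choose integers $r_k$ inductively so that
\begin{equation}\label{rk}
r_k\geq k^2,\quad r_{k+1}\geq r_k+k+2,\quad 2^{r_k}\geq2k+m_k,\quad w(2^{r_k})\geq2^{3k+3}.
\end{equation}
By the third condition there is a multiple $s_k$ of $m_k$ such that
\[
I_k=\{s_k-k,\ldots,s_k+k\}\subset[2^{r_k},2^{r_k+1}).
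\]
We enumerate $\Lambda=\bigcup_kI_k$ as $\nu_1,\nu_2,\ldots$ in the following way. The blocks $I_1,I_2,\ldots$ are taken one after the other. Inside $I_k$ we list first the multiples of $m_k$, in increasing order, and then the remaining elements, in increasing order.

Let $\Pi$, $P_n$ and $Q_n$ be the Fourier multipliers whose symbols are the indicator functions of $\Lambda$, $\{\nu_1,\ldots,\nu_n\}$ and $\{\nu_n\}$, respectively.

\begin{Prop}\label{basis}
For every $1<q<\infty$, the projection $\Pi$ is bounded on $L^q$, the projections $P_n$ are uniformly bounded, and $P_n\to\Pi$ strongly. If $q\neq2$, the set $\{P_n:n\geq1\}$ is not $R$-bounded.
\end{Prop}

\begin{proof}
Each dyadic interval contains at most one block. By the Marcinkiewicz theorem, the projections associated with $\Lambda$, with the sets $I_1\cup\cdots\cup I_{k-1}$ and with intervals of $\Z$ are uniformly bounded. If $\nu_n\in I_k$, then $\{\nu_1,\ldots,\nu_n\}$ is the disjoint union
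\[
(I_1\cup\cdots\cup I_{k-1})\cup(J\cap m_k\Z)\cup(J'\setminus m_k\Z)
\]
for some subintervals $J,J'$ of $I_k$, the second one possibly empty. Since $E_{m_k}$ is a contraction, we get $\sup_n\norm{P_n}<\infty$. Strong convergence follows, as it holds on trigonometric polynomials.

Suppose that $\{P_n\}$ has a finite $R$-bound $K$. Let $\ell_1,\ldots,\ell_N$ be primes and let $f_1,\ldots,f_N$ be trigonometric polynomials of degree at most $d$. For each $j$ pick $k=k(j)\geq d$ with $m_k=\ell_j$, and let $n(j)$ be the index of the last multiple of $m_k$ in $I_k$. The function $g_j=e_{s_k}f_j$ has its spectrum in $I_k$, and $\ell_j$ divides $s_k$. Hence
\[
P_{n(j)}g_j=E_{\ell_j}g_j=e_{s_k}E_{\ell_j}f_j .
\]
Thus $|g_j|=|f_j|$ and $|P_{n(j)}g_j|=|E_{\ell_j}f_j|$. It follows that the operators $E_{\ell_j}$ satisfy (\ref{Rb}) with constant $K$ on trigonometric polynomials, and hence on $L^q$. By Proposition \ref{Riemann}, $q=2$.
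\end{proof}

We now define the symbol. Put $\beta_k=b(s_k+k)$. We let $a(n)=b(n)$ for $n\notin\Lambda$. If $n$ is the $j$-th element of $I_k$ in our enumeration, $1\leq j\leq2k+1$, we let
\[
a(n)=2^{k+j}\beta_k .
\]
Let $A$ be the Fourier multiplier with symbol $a$, and write $\lambda_n=a(\nu_n)$. The second condition in (\ref{rk}) gives $\beta_{k+1}\geq4^k\beta_k$, whence
\begin{equation}\label{lac}
\lambda_1>1,\qquad\lambda_{n+1}\geq2\lambda_n\quad(n\geq1).
\end{equation}
For $n\in I_k$ we have $b(n)\leq\beta_k\leq4b(n)$, so that
\begin{equation}\label{ratio}
2^{k+1}\leq\frac{a(n)}{b(n)}\leq2^{3k+3},\qquad n\in I_k .
\end{equation}

The stochastic estimate on $\Lambda$ does not see the order of the frequencies. It only uses (\ref{lac}), and it holds with an $L^2$-norm on the right and an $L^\infty$-norm on the left.

\begin{Prop}\label{stoch}
Let $2\leq p<\infty$. For every compactly supported step function $G$ on $\R_+$ whose values are trigonometric polynomials,
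\[
\int_0^\infty\Bigl\Vert\Bigl(\int_0^t\bigl|A^{1/2}e^{-(t-s)A}\Pi G(s)\bigr|^2ds\Bigr)^{1/2}\Bigr\Vert_\infty^p\,dt\lesssim\int_0^\infty\norm{G(s)}_2^p\,ds ,
\]
with a constant depending only on $p$.
\end{Prop}

\begin{proof}
Let $g_n(s)$ be the modulus of the $\nu_n$-th Fourier coefficient of $G(s)$. For $r>0$ we have, at every point of $\T$,
\[
\bigl|A^{1/2}e^{-rA}\Pi G(s)\bigr|\leq\sum_n\lambda_n^{1/2}e^{-\lambda_nr}g_n(s).
\]
Since $u^{1/2}e^{-u}\leq\min(u^{1/2},u^{-1/2})$, it follows from (\ref{lac}) that
\[
\sum_n(\lambda_nr)^{1/2}e^{-\lambda_nr}\leq\frac{2}{1-2^{-1/2}}<7 .
\]
Put $\kappa_n(r)=\lambda_n^{1/2}r^{-1/2}e^{-\lambda_nr}$. The Cauchy--Schwarz inequality yields
\[
\bigl|A^{1/2}e^{-rA}\Pi G(s)\bigr|^2\leq7\sum_n\kappa_n(r)g_n(s)^2 .
\]
It therefore suffices to estimate, in $L^{p/2}(\R_+)$, the scalar function
\[
\Phi(t)=\sum_n\int_0^t\kappa_n(t-s)g_n(s)^2\,ds .
\]

Let $\sigma\in(1,\infty]$ be the conjugate exponent of $p/2$ and let $0\leq h\in L^\sigma(\R_+)$. Each $\kappa_n$ is decreasing and has integral $\sqrt\pi$. Hence
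\[
\int_0^\infty\kappa_n(r)h(s+r)\,dr\leq\sqrt\pi\,h^*(s),\qquad h^*(s)=\sup_{\delta>0}\frac1\delta\int_s^{s+\delta}h .
\]
Bessel's inequality and the Hardy--Littlewood maximal theorem now give
\begin{align*}
\int_0^\infty\Phi h&\leq\sqrt\pi\int_0^\infty\sum_ng_n(s)^2\,h^*(s)\,ds
\leq\sqrt\pi\int_0^\infty\norm{G(s)}_2^2\,h^*(s)\,ds\\
&\lesssim\Bigl(\int_0^\infty\norm{G(s)}_2^p\,ds\Bigr)^{2/p}\norm{h}_\sigma .
\end{align*}
We conclude by taking the supremum over $\norm{h}_\sigma\leq1$.
\end{proof}

\begin{Thm}\label{main}
Let $w\colon[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a Fourier multiplier $A$ on $\T$, with a positive symbol $a$, which has the following properties.
\begin{itemize}
\item[(a)] For all $n\in\Z$ we have $b(n)\leq a(n)\leq w(|n|)\,b(n)$. For all $N\geq1$ there are at most $w(N)$ integers $n\in[-N,N]$ with $a(n)\neq b(n)$.
\item[(b)] For all $1<q<\infty$, the operator $A$ is invertible and sectorial of angle $0$ on $L^q$, and $H^{2+\varepsilon,q}\subset D(A)\subset H^{2,q}$ for every $\varepsilon>0$.
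\item[(c)] For all $2<p<\infty$ and $2\leq q<\infty$, the operator $A$ has stochastic maximal $L^p$-regularity on $L^q$.
\item[(d)] If $q\neq2$, then $A$ is not $R$-sectorial of any angle on $L^q$. In particular it does not have maximal regularity.
\end{itemize}
\end{Thm}

\begin{proof}
We use the operator constructed above.

(a) The inequalities follow from (\ref{ratio}) and the last condition in (\ref{rk}). If $\Lambda$ meets $[-N,N]$, let $k$ be the largest index with $2^{r_k}\leq N$. Then $\Lambda\cap[-N,N]$ has at most $k^2+2k\leq2^{3k+3}\leq w(N)$ elements.

(b) We obtain the resolvent bounds by summation by parts against the truncations $P_n$, as in \cite{BC} and, in continuous form, in \cite{K}. For any scalar sequence $(c_n)$,
\[
\sum_{n=1}^Nc_nQ_n=\sum_{n=1}^{N-1}(c_n-c_{n+1})P_n+c_NP_N .
\]
By Proposition \ref{basis}, if $(c_n)$ has bounded variation, then $\sum_nc_nQ_n$ converges strongly and its norm is $\lesssim\sup_n|c_n|+\sum_n|c_n-c_{n+1}|$. Fix $\theta>0$ and let $z\notin\overline{\Sigma_\theta}$. The sequence $c_n=z/(z-\lambda_n)$ tends to $0$. Since $(\lambda_n)$ increases,
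\[
\sum_n|c_n-c_{n+1}|\leq\int_0^\infty\frac{|z|}{|z-t|^2}\,dt\leq K_\theta .
\]
Hence the multipliers with symbols $z/(z-a)$, namely
\[
zR(z,B)(I-\Pi)+\sum_n\frac{z}{z-\lambda_n}\,Q_n ,
\]
are uniformly bounded for $z\notin\overline{\Sigma_\theta}$. So $A$ is sectorial of angle $0$.

By (\ref{ratio}), the symbol $b/a$ is the sum of $\one_{\Z\setminus\Lambda}$ and a summable sequence. It thus defines a bounded multiplier. Consequently $A$ is invertible and $D(A)\subset H^{2,q}$. Likewise $ab^{-1-\varepsilon/2}$ equals $b^{-\varepsilon/2}$ off $\Lambda$ and is at most $2^{3k+3-\varepsilon k^2}$ on $I_k$. So it also defines a bounded multiplier, and $H^{2+\varepsilon,q}\subset D(A)$.

(c) We check (\ref{det}) separately for $\Pi G$ and for $(I-\Pi)G$. For the first function it follows from Proposition \ref{stoch}, because $\norm{\cdot}_2\leq\norm{\cdot}_q\leq\norm{\cdot}_\infty$. For the second we may replace $A$ by $B$, and we then use (B), (C) and the boundedness of $\Pi$.

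(d) For every $n\geq1$,
\[
\lambda_n(\lambda_n+A)^{-1}\Pi-P_n=-\sum_{j\leq n}\frac{\lambda_j}{\lambda_n+\lambda_j}\,Q_j+\sum_{j>n}\frac{\lambda_n}{\lambda_n+\lambda_j}\,Q_j .
\]
By (\ref{lac}), the coefficient of $Q_j$ has modulus at most $2^{-|n-j|}$. According to Lemma \ref{small}, these differences form an $R$-bounded set. Proposition \ref{basis} then shows that for $q\neq2$,
\begin{equation}\label{notR}
\bigl\{\lambda_n(\lambda_n+A)^{-1}\Pi:n\geq1\bigr\}\quad\text{is not $R$-bounded on }L^q .
\end{equation}
Since $\lambda_n(\lambda_n+A)^{-1}=zR(z,A)$ with $z=-\lambda_n$, the operator $A$ is not $R$-sectorial. The last assertion follows from (A).
\end{proof}

\begin{remark}
In the nonlinear theory \cite{AVs}, the noise $G$ takes its values in the complex interpolation space $X_{1/2}=[L^q,D(A)]_{1/2}$, and the estimate required is
\[
\E\int_0^\infty\norm{AU(t)}_q^p\,dt\lesssim\E\int_0^\infty\norm{G(t)}_{X_{1/2}}^p\,dt .
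\]
Our operator satisfies this version as well, for $p>2$ and $q\geq2$. Indeed $X_{1/2}$ embeds into $[L^q,H^{2,q}]_{1/2}=H^{1,q}$. It also embeds into the corresponding interpolation space for $q=2$, which is the domain of $A^{1/2}$ in $L^2$. Hence
\[
\norm{A^{1/2}(I-\Pi)f}_q+\norm{A^{1/2}\Pi f}_2\lesssim\norm{f}_{X_{1/2}},
\]
and the proof of (c) applies to $A^{1/2}G$. So the failure of the implication does not depend on which of the two definitions is used.
\end{remark}

The example has a discrete counterpart. An operator $T$ with spectrum in the closed unit disc is called Ritt (resp.\ $R$-Ritt) if the set $\{(\mu-1)R(\mu,T):|\mu|>1\}$ is bounded (resp.\ $R$-bounded). Le Merdy \cite[Thm.~5.3]{LM2} proved that a Ritt operator on $L^q$ is $R$-Ritt as soon as it satisfies the estimate (\ref{SF}) below and its adjoint satisfies the same estimate on the dual space. One of the two estimates is not enough.

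\begin{Cor}\label{Ritt}
There is a Fourier multiplier $T$ on $\T$ such that, for every $2<q<\infty$, $T$ is a Ritt operator on $L^q$, satisfies
\begin{equation}\label{SF}
\Bigl\Vert\Bigl(\sum_{k\geq1}k\,|T^kf-T^{k-1}f|^2\Bigr)^{1/2}\Bigr\Vert_q\lesssim\norm{f}_q ,
\end{equation}
and is not $R$-Ritt.
\end{Cor}

\begin{proof}
We pass to discrete time by the Cayley transform of a bounded sectorial operator, as in \cite[Section~3]{LL}. Let $C=A^{-1}\Pi$ and $T=(I-C)(I+C)^{-1}$. Every $\mu$ with $|\mu|>1$ can be written as $\frac{1-z}{1+z}$ with $\operatorname{Re}z<0$ and $z\neq-1$. Comparing symbols, we find that $\mu-T$ is invertible and
\[
(\mu-1)R(\mu,T)=\bigl(I-z^{-1}R(z^{-1},A)\Pi\bigr)(I+C).
\]
So $T$ is Ritt by Theorem \ref{main} (b). Taking $z=-1/\lambda_n$ and using (\ref{notR}) and the invertibility of $I+C$, we see that $T$ is not $R$-Ritt.

The symbol of $T$ equals $1$ off $\Lambda$. At $\nu_n$ it equals $\rho_n=1-\delta_n$, where $\delta_n=2/(\lambda_n+1)\in(0,1)$. Let $c_n=|\widehat f(\nu_n)|$. At every point of $\T$,
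\[
\sum_{k\geq1}k\,|T^kf-T^{k-1}f|^2\leq\sum_{k\geq1}k\Bigl(\sum_n\delta_n\rho_n^{k-1}c_n\Bigr)^2=\sum_{m,n}\frac{\delta_m\delta_n}{(1-\rho_m\rho_n)^2}\,c_mc_n .
\]
We have $1-\rho_m\rho_n\geq\max(\delta_m,\delta_n)$, so by (\ref{lac}) the last fraction is at most $2^{1-|m-n|}$. The double sum is therefore at most $6\norm{f}_2^2\leq6\norm{f}_q^2$.
\end{proof}

\section{Multipliers with the domain of the Laplacian}

We now prove that one cannot take $\varepsilon=0$ in Theorem \ref{main} (b). In this section $2\leq q<\infty$, and $A$ is an invertible sectorial operator of angle $<\frac{\pi}{2}$ on $L^q$ which commutes with translations and satisfies
\[
D(A)=H^{2,q}.
\]
Then $A^{-1}$ is a Fourier multiplier, so $Ae_n=a(n)e_n$ for some complex numbers $a(n)$ with positive real parts. For a function $F$ defined at these points, $F(A)$ acts on trigonometric polynomials by $F(A)e_n=F(a(n))e_n$. We say that a set of such operators is $R$-bounded if (\ref{Rb}) holds for trigonometric polynomials. Put
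\[
\psi(z)=\frac{z}{(1+z)^2}.
\]
The assumption on the domain lets us work at one scale at a time.

\begin{Lem}\label{scale}
There is a constant $K$, depending only on $A$ and $q$, with the following property. If $\mathcal F$ is a set of functions such that $\{F(A)\psi(4^{-k}A):F\in\mathcal F,\ k\geq0\}$ has $R$-bound at most $L$, then $\{F(A):F\in\mathcal F\}$ has $R$-bound at most $KL$.
\end{Lem}

\begin{proof}
Let $D_0$ be the projection onto the constants. For $k\geq1$, let $D_k$ be the projection onto the frequencies $2^{k-1}\leq|n|<2^k$. The Littlewood--Paley theorem \cite{EG}, in its $\ell^2$-valued form, states that
\begin{equation}\label{LP}
\Bigl\Vert\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\Vert_q\approx\Bigl\Vert\Bigl(\sum_{j,k}|D_kf_j|^2\Bigr)^{1/2}\Bigr\Vert_q .
\end{equation}
By the closed graph theorem, $M=AB^{-1}$ is an isomorphism of $L^q$. By the Marcinkiewicz theorem, the multipliers $V_1=\sum_k4^{-k}BD_k$ and $V_2=\sum_k4^kB^{-1}D_k$ are bounded. Hence so is
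\[
V=\sum_{k\geq0}\bigl(4^{-k}A+2I+4^kA^{-1}\bigr)D_k=MV_1+2I+M^{-1}V_2 .
\]
Since $\psi(z)(z+2+z^{-1})=1$, we have $D_kF(A)=F(A)\psi(4^{-k}A)D_kV$. Let $F_j\in\mathcal F$ and let $f_j$ be trigonometric polynomials. Then
\begin{align*}
\Bigl\Vert\Bigl(\sum_j|F_j(A)f_j|^2\Bigr)^{1/2}\Bigr\Vert_q
&\lesssim\Bigl\Vert\Bigl(\sum_{j,k}|F_j(A)\psi(4^{-k}A)D_kVf_j|^2\Bigr)^{1/2}\Bigr\Vert_q\\
&\leq L\,\Bigl\Vert\Bigl(\sum_{j,k}|D_kVf_j|^2\Bigr)^{1/2}\Bigr\Vert_q
\lesssim L\,\Bigl\Vert\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\Vert_q ,
\end{align*}
where we used (\ref{LP}) twice and the $R$-boundedness of $\{V\}$.
\end{proof}

\begin{Thm}\label{elliptic}
Let $2<p<\infty$ and $2\leq q<\infty$. Let $A$ be an invertible sectorial operator of angle $<\frac{\pi}{2}$ on $L^q(\T)$ which commutes with translations and has domain $H^{2,q}$. The following are equivalent.
\begin{itemize}
\item[(i)] $A$ has stochastic maximal $L^p$-regularity.
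\item[(ii)] $A$ has maximal regularity.
\item[(iii)] $A$ has a bounded $H^\infty(\Sigma_\theta)$ functional calculus for some $\theta<\frac{\pi}{2}$.
\end{itemize}
\end{Thm}

\begin{proof}
(i)$\Rightarrow$(ii). For a trigonometric polynomial $f$, put
\[
S(f)=\Bigl(\int_0^\infty|A^{1/2}e^{-tA}f|^2\,dt\Bigr)^{1/2}.
\]
As in \cite[Lemma~4.2]{AV}, we apply (\ref{det}) to $G=\one_{(0,2\tau)}f$, keep only the times $t\in(\tau,2\tau)$ on the left, and let $\tau\to\infty$. This gives $\norm{S(f)}_q\lesssim\norm{f}_q$. By (\ref{MZ}),
\begin{equation}\label{SFvec}
\Bigl\Vert\Bigl(\sum_jS(f_j)^2\Bigr)^{1/2}\Bigr\Vert_q\lesssim\Bigl\Vert\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\Vert_q .
\end{equation}

Let $0<\varepsilon<\frac{\pi}{4}$. All implicit constants below are independent of $\varepsilon$. Let $\mu\neq0$ with $|\arg\mu|\leq\frac{\pi}{2}-\varepsilon$, let $k\geq0$, and set
\[
F_\mu(z)=\frac{\mu}{\mu+z},\qquad h(z)=z^{-1/2}F_\mu(z)\psi(4^{-k}z).
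\]
The function $h$ is holomorphic on the right half-plane, continuous on its closure and $O(|z|^{-3/2})$ at infinity. It thus belongs to the Hardy space $H^2$ of the half-plane. To estimate its norm, note that $|\psi(iu)|=|u|/(1+u^2)\leq\frac12$ and that $\int_\R|\psi(iu)|^2\frac{du}{|u|}=1$. Outside the set $\{y:\frac12|\mu|\leq|y|\leq2|\mu|\}$ we have $|F_\mu(iy)|\leq2$. Splitting the integral according to this set, we obtain
\[
\int_\R|h(iy)|^2\,dy\leq4+\frac{1}{2|\mu|}\int_\R\frac{|\mu|^2}{|\mu+iy|^2}\,dy=4+\frac{\pi|\mu|}{2\operatorname{Re}\mu}\lesssim\frac1\varepsilon .
\]
By the Paley--Wiener theorem, $h(z)=\int_0^\infty g(t)e^{-tz}\,dt$ for some $g\in L^2(\R_+)$ with $\norm{g}_2\lesssim\varepsilon^{-1/2}$. Checking on each character, we get
\[
F_\mu(A)\psi(4^{-k}A)f=\int_0^\infty g(t)\,A^{1/2}e^{-tA}f\,dt .
\]
Hence $|F_\mu(A)\psi(4^{-k}A)f|\lesssim\varepsilon^{-1/2}S(f)$ pointwise. By (\ref{SFvec}) and Lemma \ref{scale}, there is a constant $K$, independent of $\varepsilon$, such that the set
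\[
\Bigl\{\mu(\mu+A)^{-1}:\mu\neq0,\ |\arg\mu|\leq\frac{\pi}{2}-\varepsilon\Bigr\}
\]
has $R$-bound at most $K\varepsilon^{-1/2}$.

This bound grows more slowly than $1/\varepsilon$, which allows us to cross the imaginary axis. Fix $\varepsilon$ with $2K\varepsilon^{1/2}\leq\frac12$. Every $\zeta\neq0$ with $|\arg\zeta|\leq\frac{\pi}{2}+\varepsilon$ is of the form $e^{i\varphi}\mu$, with $\mu$ as above and $|\varphi|\leq2\varepsilon$. The Neumann series gives
\[
\zeta(\zeta+A)^{-1}=e^{i\varphi}\sum_{n\geq0}(1-e^{i\varphi})^n\bigl(\mu(\mu+A)^{-1}\bigr)^{n+1}.
\]
As $\zeta$ varies, the $n$-th terms form a set with $R$-bound at most
\[
(2\varepsilon)^n(K\varepsilon^{-1/2})^{n+1}\leq2^{-n}K\varepsilon^{-1/2}.
\]
Summing over $n$, we find that $A$ is $R$-sectorial of angle at most $\frac{\pi}{2}-\varepsilon$. Then (A) gives (ii).

(ii)$\Rightarrow$(iii). By (A), we can choose $\nu<\theta<\frac{\pi}{2}$ with $\nu$ larger than the angle of $R$-sectoriality of $A$. If $F\in H^\infty(\Sigma_\theta)$ and $\norm{F}_\infty\leq1$, then
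\[
F(A)\psi(4^{-k}A)=\frac{1}{2\pi i}\int_{\partial\Sigma_\nu}F(z)\psi(4^{-k}z)\,zR(z,A)\,\frac{dz}{z}.
\]
The integral of $|\psi(4^{-k}z)|\,|dz|/|z|$ over $\partial\Sigma_\nu$ is finite and independent of $k$. So all these operators lie in a fixed multiple of the closed absolutely convex hull of an $R$-bounded set. By Lemma \ref{scale}, the operators $F(A)$ are uniformly bounded.

(iii)$\Rightarrow$(i). This is (C).
\end{proof}

Translation invariance enters the proof of Theorem \ref{elliptic} through the fact that $A$ commutes with the Littlewood--Paley projections. We do not know whether (i) implies (ii) for operators with domain $H^{2,q}$ which do not commute with translations.

\begin{thebibliography}{99}

\bibitem{AV} A. Agresti and M. Veraar, \emph{Stability properties of stochastic maximal $L^p$-regularity}, arXiv:1901.08408.

\bibitem{AVs} A. Agresti and M. Veraar, \emph{Nonlinear SPDEs and maximal regularity: an extended survey}, arXiv:2501.18561.

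\bibitem{ALM} L. Arnold and C. Le Merdy, \emph{New counterexamples on Ritt operators, sectorial operators and $R$-boundedness}, arXiv:1812.11299.

\bibitem{BC} J.-B. Baillon and Ph. Cl\'ement, \emph{Examples of unbounded imaginary powers of operators}, J. Funct. Anal. 100 (1991), 419--434.

\bibitem{D} G. Dore, \emph{Maximal regularity in $L^p$ spaces for an abstract Cauchy problem}, Adv. Differential Equations 5 (2000), 293--322.

\bibitem{EG} R. E. Edwards and G. I. Gaudry, \emph{Littlewood--Paley and multiplier theory}, Springer, 1977.

\bibitem{F} S. Fackler, \emph{The Kalton--Lancien theorem revisited: maximal regularity does not extrapolate}, J. Funct. Anal. 266 (2014), 121--138.

\bibitem{HNVW2} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach spaces, Vol. II}, Springer, 2017.

\bibitem{HNVW3} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach spaces, Vol. III}, Springer, 2023.

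\bibitem{K} N. J. Kalton, \emph{A remark on sectorial operators with an $H^\infty$-calculus}, Contemp. Math. 321 (2003), 91--99.

\bibitem{KL} N. J. Kalton and G. Lancien, \emph{A solution to the problem of $L^p$-maximal regularity}, Math. Z. 235 (2000), 559--568.

\bibitem{KLW} N. J. Kalton, E. Lorist and L. Weis, \emph{Euclidean structures and operator theory in Banach spaces}, Mem. Amer. Math. Soc. 288 (2023); arXiv:1912.09347.

\bibitem{LL} F. Lancien and C. Le Merdy, \emph{On functional calculus properties of Ritt operators}, arXiv:1301.4875.

\bibitem{LM1} C. Le Merdy, \emph{The Weiss conjecture for bounded analytic semigroups}, J. London Math. Soc. 67 (2003), 715--738.

\bibitem{LM2} C. Le Merdy, \emph{$H^\infty$ functional calculus and square function estimates for Ritt operators}, Rev. Mat. Iberoam. 30 (2014), 1149--1190.

\bibitem{LNVW} E. Lorist, J. van Neerven, M. Veraar and L. Weis, \emph{Necessary conditions for deterministic and stochastic maximal regularity}, arXiv:2608.20266.

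\bibitem{LP} F. Lust-Piquard, \emph{Riesz transforms associated with the number operator on the Walsh system and the fermions}, J. Funct. Anal. 155 (1998), 263--285.

\bibitem{NVW} J. van Neerven, M. Veraar and L. Weis, \emph{Stochastic maximal $L^p$-regularity}, Ann. Probab. 40 (2012), 788--812.

\bibitem{Ru} W. Rudin, \emph{An arithmetic property of Riemann sums}, Proc. Amer. Math. Soc. 15 (1964), 321--324.

\bibitem{W} L. Weis, \emph{Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity}, Math. Ann. 319 (2001), 735--758.

\bibitem{P1} \emph{New thoughts on stochastic maximal regularity: a harmonic analytic approach}, preprint, arXiv:2612.29345.

\bibitem{P2} \emph{Optimal noise and trace spaces for stochastic maximal regularity}, preprint, arXiv:2612.40762.

\end{thebibliography}

\end{document}
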